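# Thurston's minimal stretch theorem in variable curvature and for bordered surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a $k$-Lipschitz map from a closed Riemannian surface of genus at least two to a nonpositively curved surface, homotopic to a diffeomorphism. We prove that $f$ is homotopic to a $(k+\varepsilon)$-Lipschitz diffeomorphism for every $\varepsilon>0$. The best constant is the supremum of the length ratios of embedded weighted graphs. This extends Thurston's minimal stretch theorem beyond constant curvature. With no assumption on curvature, we deduce that Lipschitz homeomorphisms of closed surfaces can be smoothed with arbitrarily small loss in the constant. For every finite-type surface with fixed boundary lengths, we also prove that Thurston's Lipschitz and curve metrics coincide, are realized by homeomorphisms, and are geodesic. Huang and Papadopoulos had proved this for the one-holed torus.

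## 1. Introduction

Surfaces are smooth, connected and oriented, and carry their path metrics. Maps and homotopies between surfaces with boundary send boundary to boundary.

### Previous results

For marked hyperbolic surfaces $X,Y$, put
$$L(X,Y)=\inf_f\log \operatorname{Lip}f,\qquad K(X,Y)=\sup_\gamma\log\frac{\ell_\gamma(Y)}{\ell_\gamma(X)} .$$
Here $f$ ranges over *homeomorphisms* compatible with the markings, and $\gamma$ over simple closed geodesics. In the complete finite-area case, Thurston [Th] proved that $L=K$, that the infimum is attained, and that this asymmetric metric is geodesic. He suggested that the theory should have a version for general Riemannian surfaces, based on convexity and the max-flow min-cut principle.

Later work has followed two lines.

*General methods give maps that are not known to be injective.* Guéritaud and Kassel [GK] treat geometrically finite hyperbolic manifolds, and Alessandrini and Disarlo [AD] treat geodesic boundary. Daskalopoulos and Uhlenbeck [DU] obtain best Lipschitz maps as limits of minimizers of Schatten $p$-energies. Dai and Knieper [DK] study variable negative curvature. In that setting closed curves no longer determine the best constant [GR].

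*Optimal homeomorphisms have been constructed in constant curvature.* Pan and Wolf [PW] obtain them from limits of harmonic maps. They also prove the conjecture of [AD], that homeomorphisms compute the arc metric, when there are no cusps. Calderon and Tao [CT] give further constructions. For surfaces with funnels, Huang and Papadopoulos [HP] ask whether homeomorphisms achieve the same infimum as arbitrary maps. They prove that $L=K$ and that this metric is geodesic for one-holed tori of fixed boundary length.

### New results

Call a compact Riemannian surface $Y$ *admissible* if $\chi(Y)<0$, its curvature is nonpositive, and each boundary component is either strictly concave or a geodesic near which the curvature is constant. Every closed nonpositively curved surface of genus at least two is admissible.

A *network* $\Gamma\subset X$ is a finite embedded graph with geodesic edges and weights $c_e\ge0$, not all zero. Its length is $\ell_X(\Gamma)=\sum c_e\operatorname{length}(e)$. Given $f:X\to Y$, let $\ell_Y[\Gamma]$ be the infimum of $\sum c_e\operatorname{length}(\varphi|_e)$ over maps $\varphi:\Gamma\to Y$ homotopic to $f|_\Gamma$.

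**Theorem A.** *Let $X$ be any compact Riemannian surface and let $Y$ be admissible. Let $f:X\to Y$ be $k$-Lipschitz and homotopic to a diffeomorphism. Then for every $\varepsilon>0$, $f$ is homotopic to a $(k+\varepsilon)$-Lipschitz diffeomorphism. If the surfaces are closed, then*
$$\inf_{\substack{F\simeq f\\ F\text{ diffeomorphism}}}\operatorname{Lip}F\;=\;\min_{F\simeq f}\operatorname{Lip}F\;=\;\sup_\Gamma\frac{\ell_Y[\Gamma]}{\ell_X(\Gamma)} .\tag{1.1}$$

There is an equivalent pointwise statement. If $f:(X,g)\to(Y,h)$ is smooth, apply the theorem with the domain metric $f^*h+\frac\varepsilon2g$. It gives a diffeomorphism $F\simeq f$ with $F^*h\le f^*h+\varepsilon g$. So folds can be removed without appreciably lengthening the image of any tangent vector.

The $\varepsilon$ is necessary. In a hyperbolic surface $Y$, replace the collar $dr^2+\cosh^2r\,d\theta^2$ of a simple closed geodesic $\gamma$ by a longer collar $dr^2+G(r)^2d\theta^2$. Take $G(r)\ge\cosh\operatorname{dist}(r,[0,1])$, with equality at $r=0,1$ and near the ends. The new surface has a $1$-Lipschitz map to $Y$. Every such map in this homotopy class sends both circles $r=0,1$ onto $\gamma$.

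**Theorem B.** *Let $X,Y$ be closed Riemannian surfaces of any genus and curvature. Every $k$-Lipschitz homeomorphism $X\to Y$ is a uniform limit of diffeomorphisms $F_j$ with $\limsup\operatorname{Lip}F_j\le k$. A $k$-Lipschitz map that is only a uniform limit of homeomorphisms is still homotopic to $(k+\varepsilon)$-Lipschitz diffeomorphisms, for every $\varepsilon>0$.*

This is a $p=\infty$ counterpart, with sharp constant, of the planar Ball–Evans approximation theorems in $W^{1,p}$, $p<\infty$ [IKO, HPr]. For $k$-bi-Lipschitz planar maps, [DP] gives smooth approximations that are $Ck^{28/3}$-bi-Lipschitz.

**Theorem C.** *Let $X,Y$ be complete hyperbolic surfaces of finite type with $\chi<0$, possibly with compact geodesic boundary. Fix a homotopy class of diffeomorphisms matching cusps with cusps and funnels with funnels. In this class, the infimum of Lipschitz constants of homeomorphisms equals the infimum over all maps.*

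This answers the question in [HP, §2.3]. By [AD], the arc metric is the logarithm of the infimum over boundary-preserving maps. So Theorem C also proves the Alessandrini–Disarlo conjecture in the presence of cusps.

Let $\mathcal T(S,\vec b)$, for $\vec b\in[0,\infty)^n$, be the Teichmüller space of complete hyperbolic structures whose $i$-th end is a funnel with core length $b_i$, or a cusp if $b_i=0$.

**Theorem D.** *For every finite-type surface $S$ with $\chi(S)<0$ and every $\vec b$, we have $L=K$ on $\mathcal T(S,\vec b)$, and the infimum defining $L$ is attained by a homeomorphism. This metric is geodesic and Finsler.*

I do not know whether the first assertion of Theorem A holds without the curvature hypothesis.

### Method

We follow minimizers of an energy along a path of domain metrics, as Schoen–Yau and Sampson did for harmonic maps [SY, Sa]. Univalence is also known for $p$-harmonic maps [AJK], but as $p\to\infty$ these control the Hilbert–Schmidt norm of the differential rather than the Lipschitz constant.

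We therefore use Schatten norms, following [DU]. As noted there, the degeneracy of Schatten energies defeats hole filling. We avoid this by using two exponents. First we fix a uniformly convex approximation $w$ of the squared operator norm. Then we consider $\int w(df)^q$ as $q\to\infty$. Widman's hole filling [Wi] now bounds $\sup w(df)^{q-2}$ by the energy, with a constant *polynomial in $q$*. That constant disappears on taking $q$-th roots.

## 2. A gradient estimate

Fix $\delta\in(0,\frac12]$ and an integer $m\ge1$. For a $2\times2$ matrix $\xi$ with Euclidean norm $|\xi|$ and operator norm $\|\xi\|$, set
$$w(\xi)=\Big(\delta^m+\operatorname{tr}\big((\xi^T\xi)^m\big)\Big)^{1/m}+\delta|\xi|^2 .$$
This function is smooth and $O(2)\times O(2)$-invariant, and
$$\|\xi\|^2\le w(\xi)\le\delta+(2^{1/m}+2\delta)\|\xi\|^2. \tag{2.1}$$
The first summand is the square of a norm, smooth away from the origin, evaluated at $(\sqrt\delta,\xi)$. So it is convex with bounded Hessian, and
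$$c(1+|\xi|^2)\le w\le C(1+|\xi|^2),\qquad c|\xi|\le|Dw|\le C|\xi|,\qquad c\le D^2w\le C. \tag{2.2}$$
Differentiating also shows that $Dw(\xi)=\xi B(\xi)$, with $B$ smooth, symmetric and positive definite.

Let $(X,g)$ and $(Y,h)$ be closed surfaces, and let $q\ge3$. In this section the positive constants $c,C$ may depend on $\delta,m,g,h$, uniformly for $g$ in a compact smooth family. **They do not depend on $q$ or on the map.** Define
$$E(f)=\int_Xw(df)^q\,d\mathrm{vol}_g .$$
Write $f_i=df(e_i)$ in an orthonormal frame, and sum over repeated indices. A smooth map is *critical* if
$$\nabla_iP_i=0,\qquad P=w(df)^{q-1}Dw(df). \tag{2.3}$$
Here $P_i=a^{ij}f_j$ for a smooth, symmetric, positive definite tensor $a$ on $X$.

**Proposition 2.1.** *Let $f$ be a smooth critical map, and let $M=\max(1,\max_X w(df))$. Then*
$$M^{q-2}\le\max\big(1,\;Cq^8E(f)\big). \tag{2.4}$$
*For fixed $q$, critical maps of bounded energy satisfy uniform bounds on derivatives of all orders.*

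**Proof.** *Step 1: algebra.* Put $s=(q-1)/2$ and $V(\xi)=w(\xi)^sDw(\xi)$. This is the gradient of a uniformly convex function, hence a bijection of $\mathbb R^{2\times2}$. By (2.2),
$$cw^s\le DV\le Cqw^s,\qquad cw^s|\xi|\le|V|\le Cw^{q/2}. \tag{2.5}$$
We claim that
$$\max(w(\xi),w(\xi_0))^s\,|\xi-\xi_0|\le Cq\,|V(\xi)-V(\xi_0)|. \tag{2.6}$$
Assume $w(\xi)\ge w(\xi_0)$, so that $|\xi-\xi_0|\le Cw(\xi)^{1/2}$. Convexity gives $w(\xi+t(\xi_0-\xi))\ge(1-Ct)w(\xi)$. So $w^s\ge\frac12w(\xi)^s$ on the part $0\le t\le c/q$ of this segment. Integrating $\langle DV\cdot(\xi-\xi_0),\xi-\xi_0\rangle$ along the segment proves (2.6).

From now on $w$ and $V$ denote $w(df)$ and $V(df)$. Let $H=D^2(w^q/q)$, so that $cw^{q-1}\le H\le Cqw^{q-1}$. By the invariance of $w$, we have $\nabla_kP=H\nabla_kdf$. Since $\nabla df$ is symmetric, the function
$$e:=\langle\nabla_kP_i,\nabla_if_k\rangle=H(\nabla_kdf,\nabla_kdf)$$
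satisfies
$$e\ge cw^{q-1}|\nabla df|^2,\qquad|\nabla P|\le Cq\,w^se^{1/2},\qquad|\nabla V|\le Cq\,e^{1/2}. \tag{2.7}$$

*Step 2: the differentiated equation.* The curvature of the bundle $T^*X\otimes f^*TY$ is bounded by $CM$. For any section $T$ of this bundle, integrate by parts, commute derivatives, and use (2.3). This gives
$$\Big|\int\langle\nabla_kP_i,\nabla_iT_k\rangle\Big|\le CM\int w^{q-1/2}|T|. \tag{2.8}$$
Taking $T=df$, we get
$$\int_Xe\le CM\,E(f). \tag{2.9}$$

*Step 3: hole filling.* Fix $x\in X$ and a radius $r_0$ below the injectivity radius, and write $B_r=B(x,r)$. Trivialize $TX$ and $f^*TY$ over $B_{r_0}$ by radially parallel orthonormal frames. The connection forms are then bounded by $CM$. Put
$$\hat e=e+M^{q+2},\qquad\psi(r)=\int_{B_r}\hat e .$$
By (2.5) and (2.7), the ordinary derivative of the matrix function $V$ satisfies
$$|dV|^2\le Cq^2\hat e. \tag{2.10}$$

Let $2r\le r_0$ and $\Omega=B_{2r}\setminus B_r$. Choose the constant matrix $\xi_0$ so that $V(\xi_0)$ is the mean of $V$ over $\Omega$. Then $|V(\xi_0)|\le CM^{q/2}$. It follows that $|\xi_0|\le CM^{1/2}$: use (2.2) if $w(\xi_0)\le M$, and (2.5) otherwise. Hence $|\nabla\xi_0|\le CM^{3/2}$.

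Let $\eta$ be a cutoff supported in $B_{2r}$, equal to $1$ on $B_r$, with $|d\eta|\le2/r$. Apply (2.8) to $T=\eta^2(df-\xi_0)$:
$$\int\eta^2e\le\int\eta^2|\nabla P||\nabla\xi_0|+\frac Cr\int_\Omega|\nabla P||df-\xi_0|+CM^{q+1}r^2 .$$
By (2.7), the first term on the right is at most $\frac12\int\eta^2e+Cq^2M^{q+2}r^2$. By (2.7), (2.6), the Poincaré inequality on $\Omega$, and (2.10), the second is at most
$$\frac{Cq^2}r\int_\Omega e^{1/2}|V-V(\xi_0)|\le Cq^2\Big(\int_\Omega e\Big)^{1/2}\Big(\int_\Omega|dV|^2\Big)^{1/2}\le Cq^3\int_\Omega\hat e .$$
Since $M^{q+2}r^2\le C\int_\Omega\hat e$, we obtain $\psi(r)\le Cq^3(\psi(2r)-\psi(r))$. Therefore
$$\psi(r)\le4^{-\alpha}\psi(2r),\qquad\alpha=cq^{-3}. \tag{2.11}$$

*Step 4: the supremum.* Let $V_r$ be the mean of $V$ over $B_r$. In dimension two, the Poincaré inequality and (2.10) give $|V_r-V_{2r}|\le Cq\,\psi(2r)^{1/2}$. Summing over dyadic radii with (2.11) gives
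$$|V(x)-V_R|\le Cq^4\psi(R)^{1/2}\qquad(R\le r_0).$$
Together with (2.5) and (2.9), this yields
$$|V(x)|^2\le CR^{-2}E(f)+Cq^8\big(ME(f)+M^{q+2}R^2\big).$$
Suppose $M>1$, and choose $x$ with $w=M$ at $x$. There $|df|^2\ge M/6$ by (2.1), so $|V(x)|^2\ge cM^q$. Take $R=c'q^{-4}M^{-1}$, with $c'$ small enough that the last term is absorbed on the left. Then $M^q\le Cq^8M^2E(f)$, which proves (2.4).

*Step 5: higher derivatives.* Fix $q$ and a bound on $E(f)$. Then $M$ is bounded. Since $w\ge\delta$, the estimates (2.7), (2.9) and (2.11) give $\int_{B_r}|\nabla df|^2\le C_qr^{2\alpha}$. Morrey's Dirichlet growth lemma [Mo] bounds $f$ in $C^{1,\alpha}$.

In coordinates, (2.3) is a strongly elliptic second-order system whose coefficients and right side are smooth functions of $(x,f,df)$. Schauder estimates now bound all derivatives. ∎

## 3. Proof of Theorem A

Until §3.3, the surfaces are closed and $Y$ is admissible.

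### 3.1. Three properties of critical maps

**Lemma 3.1.** *A critical map $f$ minimizes $E$ among smooth homotopic maps.*

**Proof.** Let $f^t$ be a geodesic homotopy from $f$ to $f^1$. The squared norm of a Jacobi field is convex, so $(f^t)^*h\le(1-t)f^*h+t(f^1)^*h$. As a function of the positive semidefinite matrix $\xi^T\xi$, $w^q$ is convex and monotone. Hence $E(f^t)\le(1-t)E(f)+tE(f^1)$. The left side has derivative zero at $t=0$, so $E(f)\le E(f^1)$. ∎

**Lemma 3.2.** *At a critical diffeomorphism, the linearization of (2.3) is an isomorphism $C^{2,1/2}\to C^{0,1/2}$.*

**Proof.** The linearization is self-adjoint and strongly elliptic, so it suffices to prove injectivity. Up to sign, its quadratic form on a section $Z$ of $f^*TY$ is the second variation
$$\int H(\nabla Z,\nabla Z)-a^{ij}\langle R^Y(f_i,Z)Z,f_j\rangle\;\ge\;\int H(\nabla Z,\nabla Z).$$
So an element of the kernel is parallel. If it were nonzero, it would define a nowhere vanishing vector field on $Y$, contradicting $\chi(Y)<0$. ∎

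The next lemma is the classical Lewy–Heinz argument; compare [JS].

**Lemma 3.3.** *A critical map $f$ that is a $C^1$ limit of diffeomorphisms $f^{(j)}$ is a diffeomorphism.*

**Proof.** Lift all maps to the universal covers, and suppose $df_x$ is singular. Choose a complete geodesic in $\tilde Y$ through $f(x)$ whose tangent line contains the image of $df_x$. The signed distance $\rho$ to this geodesic is smooth on $\tilde Y$ and has no critical points. Its Hessian vanishes on $\{\rho=0\}$, so it equals $\rho$ times a smooth tensor.

Put $u=\rho\circ f$. Then $u(x)=0$ and $du_x=0$. By (2.3),
$$\operatorname{div}(a\nabla u)=a^{ij}\operatorname{Hess}\rho\,(f_i,f_j)=bu$$
for a smooth function $b$. In isothermal coordinates for $a^{-1}$, we therefore have $|\Delta u|\le C(|\nabla u|+|u|)$ locally.

The Hartman–Wintner theorem [HW] says that near any zero, either $u\equiv0$, or $u_z=\lambda z^n+o(|z|^n)$ with $\lambda\ne0$. In particular, the interior of the zero set is closed. That interior is empty: $f$ is at bounded distance from a diffeomorphism, so $u$ is unbounded. Thus the second alternative holds at $x$, with $n\ge1$.

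So $\nabla u$ has winding number $-n\neq0$ on a small circle about $x$. For large $j$ the same holds for $\nabla(\rho\circ f^{(j)})$. But $\rho\circ f^{(j)}$ has no critical points, a contradiction.

Hence $f:X\to Y$ is a local diffeomorphism of degree $\pm1$, and so a diffeomorphism. ∎

### 3.2. The closed case

**Proposition 3.4.** *For each $q\ge3$, every diffeomorphism $\varphi:X\to Y$ is isotopic to a critical diffeomorphism. If $\varphi$ intertwines isometric involutions of $X$ and $Y$, the isotopy can be chosen to intertwine them too.*

**Proof.** Let $g_t=(1-t)\varphi^*h+tg$. Consider the set of $t\in[0,1]$ for which the statement holds with domain metric $g_t$. It contains $0$, because an isometry is critical.

The set is open by Lemma 3.2, the implicit function theorem, and elliptic regularity. The nearby solutions are equivariant because they are locally unique.

The set is closed as well. Lemma 3.1 bounds the energies by those of $\varphi$, Proposition 2.1 gives a smoothly convergent subsequence, and Lemma 3.3 shows that the limit is a diffeomorphism.

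In both steps, $C^1$-close equivariant diffeomorphisms are equivariantly isotopic by the short geodesic homotopy. ∎

Now let $f$ be as in Theorem A, and rescale $g$ so that $k=1$. By mollification, $f$ is homotopic to a smooth map $f'$ with $\|df'\|\le1+\delta$. By (2.1),
$$w(df')\le\Lambda:=\delta+(2^{1/m}+2\delta)(1+\delta)^2 .$$
Let $F_q\simeq f$ be a critical diffeomorphism. Lemma 3.1 gives $E(F_q)\le\operatorname{Area}(X)\Lambda^q$. Then (2.1) and (2.4) give
$$(\operatorname{Lip}F_q)^2\le\max\big(1,\;Cq^8\operatorname{Area}(X)\Lambda^q\big)^{1/(q-2)}\longrightarrow\Lambda\qquad(q\to\infty).$$
Choose $\delta$ small and $m$ large, so that $\Lambda$ is close to $1$. Then choose $q$ large. This proves the first assertion for closed surfaces.

### 3.3. Surfaces with boundary

Near a strictly concave boundary component, write $h=dt^2+G^2d\theta^2$, where $t$ is the distance to the boundary. Here $G(0,\theta)=1$, $G_t(0,\theta)>0$ and $G_{tt}\ge0$.

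Replace $G$ by $\phi(G)$, where $\phi$ is smooth, convex and nondecreasing, is constant near $1$, and is the identity on $[1+\eta,\infty)$. For small $\eta$, this changes lengths by a factor at most $1+\eta$, and only in a thin collar. The curvature stays nonpositive, since $\phi(G)_{tt}=\phi''G_t^2+\phi'G_{tt}\ge0$. The new metric is a product near the boundary.

The double of $Y$ is now smooth and admissible. The double of $X$ has a continuous metric, which we approximate uniformly by a smooth reflection-invariant metric.

Choose a diffeomorphism $\varphi\simeq f$ that is a product in boundary collars, and double both $f$ and $\varphi$. The argument of §3.2 gives a diffeomorphism of the doubles, with Lipschitz constant as close to $k$ as we wish, which is equivariantly isotopic to the double of $\varphi$. An equivariant isotopy preserves the fixed circles, so it restricts to an isotopy of diffeomorphisms $X\to Y$.

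### 3.4. Duality

It remains to prove the second equality in (1.1). Let $\kappa$ be the supremum over networks. Clearly $\kappa\le\operatorname{Lip}F$ for all $F\simeq f$. We construct a $\kappa$-Lipschitz map.

Let $\pi_1X$ act on $\tilde Y$ through $f_*$, and let $D\subset\tilde X$ be countable, dense and invariant. List representatives $(x_j,x_j')$ of the orbits of pairs of distinct points of $D$, and put $d_j=d(x_j,x_j')$. For an equivariant map $\varphi:D\to\tilde Y$, put $\lambda_j(\varphi)=d(\varphi x_j,\varphi x_j')$. These functions are convex under geodesic interpolation. So the set
$$\mathcal C_n=\{z\in\mathbb R^n:\text{ some }\varphi\text{ has }\lambda_j(\varphi)\le z_j\text{ for all }j\le n\}$$
is convex.

Suppose that $\kappa'>\kappa$ and $(\kappa'd_j)_{j\le n}\notin\mathcal C_n$. A separating hyperplane gives weights $c_j\ge0$, not all zero, with
$$\sum c_j\lambda_j(\varphi)\ge\kappa'\sum c_jd_j\quad\text{for all }\varphi .$$
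Project minimizing segments $[x_j,x_j']$ to $X$. Put vertices at their endpoints and crossings, and add the weights on overlaps. This gives a network $\Gamma$ with $\ell_X(\Gamma)=\sum c_jd_j$. Any map homotopic to $f|_\Gamma$ lifts equivariantly, so $\ell_Y[\Gamma]\ge\kappa'\ell_X(\Gamma)$. This contradicts the definition of $\kappa$.

Hence there are maps $\varphi_n$ with $\lambda_j(\varphi_n)\le(\kappa+1/n)d_j$ for $j\le n$. For fixed $x\in D$, the points $\varphi_n(x)$ have bounded displacement under a finite generating set. They therefore stay in a compact set, because $\pi_1X$ acts properly and cocompactly on $\tilde Y$ and has trivial center. A diagonal subsequence converges to an equivariant $\kappa$-Lipschitz map on $D$, which extends to $\tilde X$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

We make $Y$ admissible by removing many small discs, apply Theorem A, and then fill the discs back in. Let $s>0$ be small. The symbol $o(1)$ refers to $s\to0$.

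*Making the target admissible.* Let $\{y_i\}\subset Y$ be a maximal $s$-separated set, and put
$$d_i=d(\cdot,y_i),\qquad D_i=B(y_i,s^2),\qquad Y_s=Y\setminus\bigcup D_i .$$
For small $s$ we have $\chi(Y_s)<0$. Let $\beta(t)=\exp(-1/(4-t^2))$ for $0\le t<2$, and $\beta(t)=0$ for $t\ge2$. Then $-\beta'(t)/t\ge\beta(t)/8$. On $Y_s$ define
$$v=\sum_iv_i,\qquad v_i=Ns^2\int_{d_i/s}^\infty\beta(t)\,\frac{dt}t .$$
Since $\Delta d_i=1/d_i+O(d_i)$, we find, with $t=d_i/s$ and $s$ small,
$$\Delta v_i=N\big(-\beta'(t)/t+O(s^2)\beta(t)\big)\ge N\beta(t)/16 .$$
Every point has some $d_i\le s$, so $\Delta v\ge N\beta(1)/16$. Fix $N>0$, independent of $s$, so that this exceeds the maximum curvature of $h$. Then $e^{2v}h$ has nonpositive curvature.

Only boundedly many $v_i$ are nonzero at any point. So $0\le v\le Cs^2\log(1/s)$ and $|dv|\le C$ on $Y_s$. The circles $\partial D_i$ have geodesic curvature of order $s^{-2}$ for $h$, so they remain strictly concave. Thus $(Y_s,e^{2v}h)$ is admissible, and $e^{2v}=1+o(1)$.

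*Applying Theorem A.* Let $f$ be $k$-Lipschitz and a uniform limit of homeomorphisms. Surface homeomorphisms are uniform limits of diffeomorphisms, so there is a diffeomorphism $\varphi$ with $d(\varphi,f)<s^3$ everywhere. Put
$$E_i=\varphi^{-1}B(y_i,s^2-s^3),\qquad X_s=X\setminus\bigcup E_i .$$
Let $\rho$ be the radial retraction of $Y\setminus\bigcup B(y_i,s^2-2s^3)$ onto $Y_s$. It is locally $(1+o(1))$-Lipschitz.

The map $\rho f:X_s\to Y_s$ is defined and sends boundary to boundary. Composing the short geodesic homotopy with $\rho$ deforms it to $\rho\varphi$, which is homotopic to a diffeomorphism. Theorem A gives a diffeomorphism $F:X_s\to Y_s$ with $\|dF\|\le k+o(1)$ for the original metrics. Extend $F$ over the discs to a diffeomorphism $X\to Y$ with $F(E_i)=D_i$. It is homotopic to $f$. So far we have no useful bound on $dF$ over the $E_i$.

*Correcting the extension.* For any $\lambda\in(0,1)$ there is a diffeomorphism $\tau$ of $[0,s/2]$ such that
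$$\tau(r)=\lambda r\ \text{ on }[0,s^2],\qquad\tau(r)=r\ \text{ near }s/2,\qquad\tau(r)\le r,\qquad\tau'\le1+3s .$$
Define $\Phi:Y\to Y$ by $(r,\theta)\mapsto(\tau(r),\theta)$ in polar coordinates on the disjoint balls $B(y_i,s/2)$, and as the identity elsewhere. Then $\|d\Phi\|\le1+3s$ everywhere, and $\|d\Phi\|\le2\lambda$ on each $D_i$. For $\lambda$ small enough, $\Phi F$ is a $(k+o(1))$-Lipschitz diffeomorphism.

Finally, suppose $f$ is a homeomorphism. By uniform continuity of $f^{-1}$, the points $\varphi^{-1}(y_i)$ are $o(1)$-dense in $X$. At these points, $\Phi F$ and $f$ differ by at most $2s^2$. The maps are uniformly Lipschitz, so $\Phi F\to f$ uniformly. ∎

## 5. Proof of Theorem C

Give each end coordinates $(r,\theta)\in[0,\infty)\times\mathbb R/\mathbb Z$. The metric is $dr^2+e^{-2r}d\theta^2$ on a cusp, and $dr^2+b^2\cosh^2r\,d\theta^2$ on a funnel.

**Lemma 5.1.** *Let $f^0,f^1$ be homotopic Lipschitz maps from $X$ to a complete hyperbolic surface with convex or empty boundary. Suppose both are locally $k'$-Lipschitz on the part $r\ge R_0\ge1$ of an end. For every $\eta>0$, we can change $f^0$ on that part so that it equals $f^1$ for large $r$ and is locally $(k'+\eta)$-Lipschitz there.*

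**Proof.** Let $f^t$ be the geodesic homotopy. By convexity of distance, each $f^t$ is locally $k'$-Lipschitz on that part. The tracks of the homotopy have length at most $Cr$ there. Use $x\mapsto f^{t(r)}(x)$, where $t(r)$ rises from $0$ to $1$ with $|t'|\le\eta/(Cr)$. This is possible because $\int^\infty dr/r=\infty$. ∎

Let $f:X\to Y$ be $k$-Lipschitz. If there is a cusp, then $k\ge1$. Indeed, the horocycle at depth $r$ has image of length at most $ke^{-r}$. This image lies at depth at least $r-O(1)$, and also at most $kr+O(1)$.

Let $Y^c$ be $Y$ with its funnels removed. After composing with the nearest-point projection, $f$ takes values in $Y^c$. Choose a homotopic Lipschitz map $f^1:X\to Y^c$ given by $(r,\theta)\mapsto(r,\theta)$ on cusps and by $(r,\theta)\mapsto(0,\theta)$ on funnels. It is locally $k$-Lipschitz far out in every end. By Lemma 5.1, we may assume that $f$ is $(k+\varepsilon)$-Lipschitz and equals $f^1$ outside a compact set.

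For large $R$, cut off all ends of $X$, and the cusps of $Y^c$, at $r=R$. Then $f$ restricts to a map of compact surfaces that preserves boundaries and is homotopic to a diffeomorphism. The target is admissible, since horocycles are strictly concave. Theorem A gives a $(k+2\varepsilon)$-Lipschitz diffeomorphism between these compact surfaces.

Let $\theta\mapsto\phi(\theta)$ be its restriction to a cutting circle. Extend it over the corresponding end by
$$(r,\theta)\mapsto(r,\phi(\theta))\ \text{ on a cusp},\qquad(r,\theta)\mapsto\big(\min(k,1)(r-R),\phi(\theta)\big)\ \text{ on a funnel}.$$
The radial stretch is at most $k$. The angular stretch is constant in $r$ on a cusp. On a funnel it is at most its value at $r=R$, because $\cosh r\ge\cosh R\cosh(r-R)$. The result is a $(k+2\varepsilon)$-Lipschitz homeomorphism $X\to Y$. ∎

## 6. Proof of Theorem D

Write $\mathcal T=\mathcal T(S,\vec b)$, and assume it is not a point. Let $\mathcal{ML}$ be the space of nonzero measured laminations compactly supported in the interior of the convex core. We use the following known facts.

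1. **Thurston** [Th, §4 and Theorem 8.5]. Between complete finite-area surfaces there is an $e^K$-Lipschitz homeomorphism. Given such a surface, a simple multicurve on it, and $t\ge0$, there is an $e^t$-Lipschitz homeomorphism to another such surface on which each component of the multicurve is $e^t$ times as long.

2. **Positivity** ([Th] for $\vec b=0$; [HS, Theorem 7.9] in general). We have $K(X,Y)>0$ for distinct $X,Y\in\mathcal T$.

3. **Guéritaud–Kassel** [GK, Theorem 1.3]. The least Lipschitz constant $k$ of maps $X\to Y$ is attained. If $k>1$, there are a nonempty compact geodesic lamination $\lambda$ and an optimal map that multiplies distances by $k$ along the lifted leaves and has local Lipschitz constant less than $k$ off $\lambda$. It follows that $\ell_\mu(Y)=k\ell_\mu(X)$ exactly when $\mu$ is supported in $\lambda$, and so $k=e^{K(X,Y)}$.

4. **Length functions.** The projectivization of $\mathcal{ML}$ is compact, and weighted simple closed curves are dense in $\mathcal{ML}$. The functions $u_\mu=\log\ell_\mu$ depend continuously on $\mu$ in $C^1_{\rm loc}(\mathcal T)$ [Ke]. The sets $\{Z:K(X,Z)\le t\}$ are compact, since a filling system of curves has bounded length on them.

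5. **Shear coordinates** [Fo]. These identify $\mathcal T$ with an affine space on which each $\cosh(\ell_\gamma/2)$ is a positive combination of exponentials of affine functions. In particular it is convex.

Facts 2 and 3 and Theorem C already give $L=K$.

### 6.1. The infimum is attained

Let $X\ne Y$, and put $k=e^{K(X,Y)}>1$. Take an optimal map, and compose it on both sides with the projections to the convex cores. In a funnel, its local Lipschitz constant is then at most $k/\cosh r$.

Corresponding funnels of $X$ and $Y$ are isometric. Apply Lemma 5.1 in the funnels, with $k'=1$, with $\eta=k-1$, and with $f^1$ a diffeomorphism equal to $(r,\theta)\mapsto(r,\theta)$ on every end. We obtain a $k$-Lipschitz map $f$ that equals $f^1$ in the funnels for $r\ge R$. By convexity, $f$ maps the $R$-neighborhood of the core of $X$ into that of $Y$, and is homotopic there to $f^1$ relative to the boundary.

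For each $b_i>0$ there is a compact hyperbolic surface $\Sigma_i$ whose boundary is a single geodesic of length $b_i$, with an embedded collar of width $R+1$. To build it, start with a closed surface containing a simple geodesic of length $b_i$. By Scott's theorem [Sc], the $(R+1)$-neighborhood of this geodesic in its annular cover embeds in a finite cover. Cut that cover along the geodesic, and cap one of the two new boundary circles with a one-holed torus. Keep the component containing the other circle.

Attach the same surfaces $\Sigma_i$ to the cores of $X$ and $Y$, using the coordinate $\theta$. This gives complete finite-area surfaces $X'$ and $Y'$. The map $f$ extends by the identity to a $k$-Lipschitz map $X'\to Y'$, homotopic to a homeomorphism. Hence $K(X',Y')\le\log k$.

By Fact 1 there is a $k$-Lipschitz homeomorphism $X'\to Y'$ in this homotopy class. The covers of $X'$ and $Y'$ corresponding to $\pi_1S$ are $X$ and $Y$. The lift of this homeomorphism is the required optimal homeomorphism.

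### 6.2. Stretching with fixed boundary lengths

**Lemma 6.1.** *For $X\in\mathcal T$, $\mu\in\mathcal{ML}$ and $t\ge0$, there is $Z\in\mathcal T$ with $K(X,Z)\le t$ and $\ell_\mu(Z)=e^t\ell_\mu(X)$.*

**Proof.** By density and compactness in Fact 4, we may assume $\mu$ is a simple closed curve $\gamma$. Double the core of $X$, stretch $\gamma$ and all boundary curves using Fact 1, and restrict to $S$. All lengths grow by a factor at most $e^t$, with equality for $\gamma$ and the boundary.

We now shorten each boundary curve $\beta$ back to its original length, by removing a strip as in [Th]. Take a pants decomposition containing $\gamma$. In the pair of pants adjacent to $\beta$, let $\sigma$ be the seam joining the other two cuffs or cusps. Attach the funnel along $\beta$. The geodesics perpendicular to $\sigma$ that run out through the funnel without meeting the other seams have their feet in a nonempty open interval $J\subset\sigma$.

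Remove the strip swept out over a compact subinterval of $J$, and reglue its sides by translation along $\sigma$. Collapsing the strip along the curves equidistant from $\sigma$ is $1$-Lipschitz, as one sees from the Fermi metric $d\rho^2+\cosh^2\rho\,dx^2$. So no length increases. The strip misses the other curves of the pants decomposition and the other boundary curves, so their lengths are unchanged.

As the subinterval exhausts $J$, the other two seams become asymptotic, and the length of $\beta$ tends continuously to $0$. Some subinterval therefore restores its original length. ∎

### 6.3. Geodesics

Use the affine structure of Fact 5, and define
$$\|v\|_X=\max_\mu\,(du_\mu)_X(v).$$
This is positive for $v\ne0$. Otherwise convexity would give $\ell_\gamma(X-v)\ge\ell_\gamma(X)$ for every simple closed curve $\gamma$, contrary to Fact 2. By Fact 4,
$$K(Z,Z')=\|Z'-Z\|_X+o(|Z'-Z|)\qquad\text{as }Z,Z'\to X. \tag{6.1}$$
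Together with Fact 2, this shows that $K$ is comparable to Euclidean distance on compact sets.

**Lemma 6.2.** *For $X\ne Y$ there are $Z_t\in\mathcal T$ with $K(X,Z_t)\le t$ and $K(Z_t,Y)\le K(X,Y)-t+o(t)$ as $t\downarrow0$.*

**Proof.** By Fact 3, the laminations maximizing $u_\mu(Y)-u_\mu(X)$ are the nonzero transverse measures on one geodesic lamination. These form a finite-dimensional convex cone, on which length is additive. Choose $\mu_0$ in its relative interior, and let $Z_t$ be given by Lemma 6.1 for $\mu_0$. Then $|Z_t-X|=O(t)$.

For any maximizer $\mu$, the measure $\mu_0-\epsilon\mu$ lies in the cone for small $\epsilon>0$. Neither $\epsilon\mu$ nor $\mu_0-\epsilon\mu$ is stretched by more than $e^t$, while their sum is stretched by exactly $e^t$. Hence $u_\mu(Z_t)-u_\mu(X)=t$ for *every* maximizer $\mu$.

Let $\mu_t$ be a maximizer for the pair $(Z_t,Y)$. Any sequence $t\to0$ has a subsequence along which $\mu_t$ converges projectively to a maximizer $\mu$ for $(X,Y)$. Along it, $C^1$ convergence and $|Z_t-X|=O(t)$ give
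$$u_{\mu_t}(Z_t)-u_{\mu_t}(X)=u_\mu(Z_t)-u_\mu(X)+o(t)=t+o(t).$$
Therefore
$$K(Z_t,Y)=u_{\mu_t}(Y)-u_{\mu_t}(Z_t)\le K(X,Y)-t+o(t).\qquad∎$$

Let $d=K(X,Y)>0$ and $0<\vartheta<1$. Let $Z$ minimize $K(\cdot,Y)$ on the nonempty compact set
$$\{Z:\ K(X,Z)\le d/2,\quad\vartheta K(X,Z)+K(Z,Y)\le d\}.$$
Then $Z\ne Y$. If $K(X,Z)<d/2$, Lemma 6.2 applied to $(Z,Y)$ would give a point of this set closer to $Y$. So $K(X,Z)=d/2$ and $K(Z,Y)\le d-\vartheta d/2$. Letting $\vartheta\to1$ gives a point $Z$ with $K(X,Z)=K(Z,Y)=d/2$.

Repeated bisection gives points $Z_t$, for dyadic multiples $t$ of $d$, with $K(Z_s,Z_t)=t-s$ whenever $s\le t$. They lie in a compact set, so they extend to a Lipschitz path. This path is a geodesic from $X$ to $Y$.

By (6.1), it has $\|\dot Z_t\|=1$ almost everywhere, so its Finsler length is $d$. Any Lipschitz path from $X$ to $Y$ has Finsler length at least $\max_\mu(u_\mu(Y)-u_\mu(X))=d$. So $K$ is the Finsler distance of $\|\cdot\|$. This completes the proof of Theorem D. ∎

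## References

- [AJK] T. Adamowicz, J. Jääskeläinen, A. Koski, *The Radó–Kneser–Choquet theorem for p-harmonic mappings between Riemannian surfaces*, arXiv:1806.03020.
- [AD] D. Alessandrini, V. Disarlo, *Generalized stretch lines for surfaces with boundary*, arXiv:1911.10431.
- [CT] A. Calderon, J. Tao, *Deflating hyperbolic surfaces and the shapes of optimal Lipschitz maps*, arXiv:2510.19930.
- [DK] X. Dai, G. Knieper, *Maximal stretch and Lipschitz maps on Riemannian manifolds of negative curvature*, arXiv:2507.02617.
- [DP] S. Daneri, A. Pratelli, *Smooth approximation of bi-Lipschitz orientation-preserving homeomorphisms*, arXiv:1106.1192.
- [DU] G. Daskalopoulos, K. Uhlenbeck, *Analytic properties of stretch maps and geodesic laminations*, arXiv:2205.08250.
- [Fo] V. Fock, *Dual Teichmüller spaces*, arXiv:dg-ga/9702018.
- [GR] A. Gogolev, J. Marshall Reber, *A counterexample to marked length spectrum semi-rigidity*, preprint, 2023.
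- [GK] F. Guéritaud, F. Kassel, *Maximally stretched laminations on geometrically finite hyperbolic manifolds*, Geom. Topol. 21 (2017), 693–840.
- [HW] P. Hartman, A. Wintner, *On the local behavior of solutions of non-parabolic partial differential equations*, Amer. J. Math. 75 (1953).
- [HPr] S. Hencl, A. Pratelli, *Diffeomorphic approximation of $W^{1,1}$ planar Sobolev homeomorphisms*, arXiv:1502.07253.
- [HP] Y. Huang, A. Papadopoulos, *Optimal Lipschitz maps on one-holed tori and the Thurston metric theory of Teichmüller space*, arXiv:1909.03639.
- [HS] Y. Huang, Z. Sun, *McShane identities for higher Teichmüller theory and the Goncharov–Shen potential*, Mem. Amer. Math. Soc. (theorem numbered as cited in [HP]).
- [IKO] T. Iwaniec, L. Kovalev, J. Onninen, *Diffeomorphic approximation of Sobolev homeomorphisms*, arXiv:1009.0286.
- [JS] J. Jost, R. Schoen, *On the existence of harmonic diffeomorphisms between surfaces*, Invent. Math. 66 (1982).
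- [Ke] S. Kerckhoff, *Earthquakes are analytic*, Comment. Math. Helv. 60 (1985).
- [Mo] C. B. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966.
- [PW] H. Pan, M. Wolf, *Ray structures on Teichmüller space*, arXiv:2206.01371.
- [Sa] J. H. Sampson, *Some properties and applications of harmonic mappings*, Ann. Sci. École Norm. Sup. 11 (1978).
- [SY] R. Schoen, S.-T. Yau, *On univalent harmonic maps between surfaces*, Invent. Math. 44 (1978).
- [Sc] P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. 17 (1978); correction, 32 (1985).
- [Th] W. Thurston, *Minimal stretch maps between hyperbolic surfaces*, arXiv:math/9801039.
- [Wi] K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971).
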